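# Tractable Diversity Measures: How to Satisfy the Axioms in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The diversity of a collection is usually computed from the pairwise distances between its objects. Mironov and Prokhorenkova (2025) showed that none of the common measures is at once monotone, sensitive to unique objects, and continuous. They asked whether these three axioms can be met efficiently or force NP-hardness. So far, a positive answer was known only for Euclidean inputs. We settle the unrestricted problem. Our main measure places the objects on a sphere and records, at several scales, how small a cap can hold them. It satisfies the axioms for all distance matrices, its logarithm is Lipschitz with a constant independent of the number of objects, and any number of its digits can be computed in deterministic polynomial time. Under the triangle inequality, we give a second measure that is computed exactly with $O(n^2)$ operations, which is optimal. Finally, we explain why simple formulas fail in general: every measure satisfying the axioms encodes a graph parameter between the clique number and the chromatic number, and so requires exponentially large monotone circuits.

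## 1 Introduction

A *diversity measure* assigns a number to a collection of objects, given their pairwise distances. Such numbers are used to evaluate image generators, recommender systems and libraries of molecules, and they often serve as optimization targets. The distances may be learned or hand-made, so they need not be Euclidean or satisfy the triangle inequality.

Mironov and Prokhorenkova (2025) proposed three requirements. Larger distances should give larger diversity (*monotonicity*), a new object should be worth more than a duplicate (*uniqueness*), and small changes in the distances should have a small effect (*continuity*). We call a measure with all three properties *valid*. Each of the fourteen known measures they examined fails at least one requirement, and the two valid measures they constructed are NP-hard to compute. They left an open problem: find a valid measure that is computationally feasible, or prove that all valid measures are NP-hard.

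We organize our analysis as Gösgens et al. (2021) did for cluster similarity indices. They fix a list of properties and prove which indices have them. They also obtain a property that a good index lacks, the triangle inequality, by mapping partitions to a unit sphere and measuring angles there. Our main measure also involves a sphere, but in the opposite direction: the distances prescribe lower bounds on the angles, and we look for the tightest arrangement that respects them. Duplicates can then share a point, and a larger distance can only make the arrangement wider. It remains to make these effects strict without losing continuity, which we do by combining scales.

Our contributions are as follows:

- We define *Spherical Diversity* and prove that it is valid for all distance matrices and computable to any precision in polynomial time (Theorems 1, 2 and 4). Its stability does not deteriorate with the number of objects, and it can be read as an effective number of objects (Theorem 3).
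- We define *Linkage Diversity*, which is valid on all metric spaces and is computed exactly with $O(n^2)$ operations (Theorem 5). We also give exact polynomial-time measures for arbitrary distances (Theorem 6).
- We prove that every valid measure separates cliques from colorings (Theorem 7). This rules out several broad classes of formulas unconditionally (Corollary 1).

**Comparison with prior work.** The strongest previous result is Geometric Kernel Diversity (GKD) of Ban et al. (2026), which is valid on Euclidean inputs. They compute it exactly in dimension at most three and give a randomized $(1\pm\varepsilon)$-approximation, with cost proportional to $\varepsilon^{-2}$, in higher dimensions. They list the unrestricted problem as their main open question. Our exact quadratic algorithm covers every metric, including Euclidean spaces of all dimensions, and our main measure needs no geometric assumption.

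The single-scale quantity that we build on is not new. It is the edge-weighted theta function of Johansson et al. (2015), who also interpreted it as diversity, but by itself it violates two of the axioms (Section 3). Appendix A discusses the other tools that we borrow.

## 2 Diversity Measures

We consider $n$ objects numbered $1,\dots,n$. Let $\mathcal D_n$ be the set of symmetric nonnegative $n\times n$ matrices $d$ with zero diagonal in which $d_{ij}=0$ implies that rows $i$ and $j$ are equal. Objects with $d_{ij}=0$ are *duplicates*. This relation partitions the objects into classes, and a *set of representatives* contains one object from each class.

We write $d[R]$ for the submatrix on a set $R$, $J$ for the all-one matrix, and $\mathbf 1$ for the all-one vector. Inequalities between matrices are entrywise, while $P\succeq0$ means that $P$ is positive semidefinite.

**Definition 1.** A *diversity measure* is a function $V:\mathcal D_n\to\mathbb R$ that is invariant under renumbering the objects.

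**Row-based measures** depend only on the multiset of the sorted rows of $d$. Examples are the average, smallest and largest distance, and the sum of distances to nearest neighbors.

**Clique-based measures** optimize over subsets of well-separated objects. MultiDimVolume and IntegralMaxClique, the two valid measures of Mironov and Prokhorenkova (2025), are of this kind.

**Spherical Diversity** replaces the choice of a subset by the choice of an embedding. A *similarity matrix* is a symmetric matrix $Z$ with entries in $[0,1]$ and unit diagonal.

**Definition 2.** A *placement* of $Z$ is a family of unit vectors $u_1,\dots,u_n$ in a Euclidean space with $\langle u_i,u_j\rangle\le Z_{ij}$ for all $i,j$. Its *height* $h$ is the distance from the origin to the convex hull of the vectors. The *cap number* $\kappa(Z)$ is the minimum of $1/h^2$ over all placements.

Thus, objects $i$ and $j$ must be at angle at least $\arccos Z_{ij}$. A positive height is the cosine of the angular radius of the smallest cap that contains the vectors. Orthonormal vectors form a placement with $h^2=1/n$, so $1\le\kappa(Z)\le n$. The next two lemmas are proved in Appendix B.

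**Lemma 1.** $1/\kappa(Z)=\max\{\lambda:\ P+\lambda J\le Z\text{ for some }P\succeq0\}$.

**Lemma 2.** The cap number has the following properties.

(a) If $Z'\ge\beta Z-\eta J$ with $\beta>0$ and $\eta\ge0$, then $1/\kappa(Z')\ge\beta/\kappa(Z)-\eta$. In particular, $\kappa$ is nonincreasing and continuous.

(b) Deleting an object does not increase $\kappa$. It leaves $\kappa$ unchanged if another object has the same row.

(c) For every vector $w\ge0$ we have $\kappa(Z)\ge2\cdot\mathbf 1^\top w-w^\top Zw$. If $Z\succeq0$, then $\kappa(Z)=\max_p1/(p^\top Zp)$ over probability vectors $p$, and the preceding inequality is an equality when $Zw=\mathbf 1$.

(d) If $Z$ is block diagonal with blocks $Z_1,Z_2$, then $\kappa(Z)=\kappa(Z_1)+\kappa(Z_2)$.

A *kernel* is a nonincreasing function $\varphi:[0,\infty)\to[0,1]$ with $\varphi(0)=1$. Applying it to each entry of $d$ gives a similarity matrix $\varphi(d)$, and we put $\kappa_\varphi(d)=\kappa(\varphi(d))$.

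**Definition 3.** Let $\varphi_s(x)=1/(1+2^sx)$ and $\kappa_s=\kappa_{\varphi_s}$. The *Spherical Diversity* is
$$\mathrm{SD}(d)=\sum_{s=0}^\infty a_s\,\kappa_s(d),\qquad a_s=\frac7{8^{s+1}}.$$

The weights $a_s$ sum to one.

**Linkage Diversity** is built from single-linkage clustering. Let $\Pi_t(d)$ be the partition into connected components of the graph that joins $i$ and $j$ when $d_{ij}\le t$. For a partition $\Pi$, let
$$S_d(\Pi)=\sum_{\{A,B\}}\ \max_{i\in A,\,j\in B}d_{ij},$$
where the sum is over unordered pairs of different blocks.

**Definition 4.** The *Linkage Diversity* is
$$\mathrm{LD}(d)=\int_0^\infty2^{|\Pi_t(d)|}\,S_d(\Pi_t(d))\,dt.$$

## 3 Motivating Examples

Before turning to proofs, we show why simpler candidates do not work.

The weight of a minimum spanning tree is continuous and ignores duplicates. However, take three objects at mutual distance 2 together with one duplicate, so that the tree has weight 4. Replacing the duplicate by a new object at distance 1 from the other three lowers the weight to 3. The new object acts as a shortcut between clusters. The factor $2^{|\Pi_t|}$ in Definition 4 compensates for this: in the same example, LD grows from 96 to 144.

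The cap number is not harmed by shortcuts, but it may overlook an object. Let $Z_{13}=0$ and $Z_{12}=Z_{23}=z\ge1/\sqrt2$. We can take $u_1,u_3$ orthonormal and $u_2=(u_1+u_3)/\sqrt2$, which gives $\kappa(Z)=2$. The value does not depend on $z$, and it stays the same if object 2 becomes a duplicate of object 1. Hence, one scale gives neither monotonicity nor uniqueness.

Finally, take six objects and a graph on them. Put adjacent objects at distance 1 and all other pairs at a tiny distance. If the graph is a hexagon, the collection is dominated by two tight clusters. If it consists of two triangles, the collection contains three well-separated objects. A valid measure must prefer the second collection, although every object sees the same list of distances in both. Section 4.5 turns this observation into a general lower bound.

## 4 Analysis of Diversity Measures

We now define the properties formally and check them. Table 1 summarizes the outcome. Its first five rows are taken from Mironov and Prokhorenkova (2025) and Ban et al. (2026).

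**Table 1.** Properties of diversity measures.

| Measure | Inputs | Monot. | Uniq. | Cont. | Computation |
|---|---|:-:|:-:|:-:|---|
| Average | all | ✓ | ✗ | ✓ | $O(n^2)$ |
| Vendi Score | semidefinite similarities | ✗ | ✗ | ✓ | $O(n^3)$ |
| MultiDimVolume | all | ✓ | ✓ | ✓ | NP-hard |
| IntegralMaxClique | all | ✓ | ✓ | ✓ | NP-hard |
| GKD | Euclidean | ✓ | ✓ | ✓ | exact in dimension $\le3$, otherwise randomized approximation |
| **LD** | all metrics | ✓ | ✓ | ✓ | exact, $O(n^2)$ |
| **SD** | all | ✓ | ✓ | ✓ | polynomial in the input size and the number of digits |

### 4.1 Properties 1 and 2: Monotonicity and Uniqueness

Both properties demand a strict increase after a certain kind of improvement.

**Definition 5.** Let $d,d'\in\mathcal D_n$. We call $d'$ an *expansion* of $d$ if $d'\ge d$ and $d'\ne d$. We call $d'$ an *enrichment* of $d$ if the matrices agree on the first $n-1$ objects, and object $n$ has a duplicate in $d$ but not in $d'$. A measure has *monotonicity* if $V(d')>V(d)$ for all expansions, and *uniqueness* if this holds for all enrichments.

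We say that a kernel $\varphi$ *resolves* $d$ if $\varphi(d_{ij})\le1/(4n)$ whenever $d_{ij}>0$. The following lemma is the core of the construction: no scale moves in the wrong direction, and a fine enough scale notices every improvement.

**Lemma 3.** Let $d'$ be an expansion or an enrichment of $d$. Then $\kappa_\varphi(d')\ge\kappa_\varphi(d)$ for every kernel $\varphi$. Moreover:

(i) For an expansion, there are $i,j$ with $d_{ij}<d'_{ij}$ such that every kernel resolving both matrices satisfies
$$\kappa_\varphi(d')-\kappa_\varphi(d)\ge\min\{\tfrac12,\ \varphi(d_{ij})-\varphi(d'_{ij})\}.$$

(ii) For an enrichment, every kernel resolving both matrices satisfies $\kappa_\varphi(d')-\kappa_\varphi(d)\ge\frac12$.

*Proof.* Let $R$ be a set of representatives of $d$. For an enrichment, choose it among the first $n-1$ objects. Put $Z=\varphi(d[R])$ and $Z'=\varphi(d'[R])$. In both cases $Z'\le Z$, so Lemma 2(a,b) gives
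$$\kappa_\varphi(d')\ge\kappa(Z')\ge\kappa(Z)=\kappa_\varphi(d).$$

Now let $\varphi$ resolve both matrices. Then $Z=I+E$, where $E\ge0$ has row sums at most $1/4$. Hence, $Z$ is positive definite, and $w=Z^{-1}\mathbf 1$ satisfies $w=\mathbf 1-Ew$. This equation successively gives $\max_r|w_r|\le4/3$, then $w_r>0$, then $w_r\le1$, and finally $w_r\ge3/4$ for all $r\in R$. By Lemma 2(c),
$$\kappa(Z)=2\cdot\mathbf 1^\top w-w^\top Zw.$$

*Case A: $d'[R]\ne d[R]$.* This occurs only for expansions. Pick $i,j\in R$ with $d_{ij}<d'_{ij}$. Applying Lemma 2(c) to $Z'$ with the same $w$, we get
$$\kappa(Z')-\kappa(Z)\ge w^\top(Z-Z')w\ge\tfrac98\big(\varphi(d_{ij})-\varphi(d'_{ij})\big).$$

*Case B: $d'[R]=d[R]$.* We claim that some object $x$ has positive $d'$-distance to all of $R$. For an enrichment, take $x=n$. For an expansion, suppose that every $i$ has some $r(i)\in R$ with $d'_{i\,r(i)}=0$. Then also $d_{i\,r(i)}=0$, so
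$$d'_{ij}=d'_{r(i)r(j)}=d_{r(i)r(j)}=d_{ij}$$
for all $i,j$, which contradicts $d'\neq d$.

Let $z=(\varphi(d'_{xr}))_{r\in R}$ and $y=1-z^\top w\ge3/4$. We apply Lemma 2(b), and then Lemma 2(c) on $R\cup\{x\}$ with the vector $(w,y)$:
$$\kappa_\varphi(d')\ge\kappa(Z)+2y-2y\,z^\top w-y^2=\kappa(Z)+y^2>\kappa(Z)+\tfrac12.$$
This proves (ii). It also proves (i) in Case B, for any pair with $d_{ij}<d'_{ij}$. ∎

**Theorem 1.** SD has monotonicity and uniqueness. More precisely, let $\mu$ be the minimum of 1 and all positive entries of $d$ and $d'$. For an enrichment,
$$\mathrm{SD}(d')-\mathrm{SD}(d)\ge\frac25\Big(\frac\mu{8n}\Big)^3.$$
For an expansion, let $\gamma$ be the smallest positive entry of $d'-d$, and let $\Delta$ be the maximum of 1 and all entries of $d'$. Then
$$\mathrm{SD}(d')-\mathrm{SD}(d)\ge\frac\gamma{5\Delta^2}\Big(\frac\mu{8n}\Big)^4.$$

*Proof.* By Lemma 3, no term of the series decreases. Let $s$ be the least integer with $2^s\mu\ge4n$. Then $\varphi_s$ resolves both matrices and $2^{-s}>\mu/(8n)$, so that $a_s>\frac78(\mu/8n)^3$. Lemma 3(ii) now gives the first bound. For the pair from Lemma 3(i),
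$$\varphi_s(d_{ij})-\varphi_s(d'_{ij})=\frac{2^s(d'_{ij}-d_{ij})}{(1+2^sd_{ij})(1+2^sd'_{ij})}\ge\frac\gamma{4\cdot2^s\Delta^2}>\frac\gamma{4\Delta^2}\cdot\frac\mu{8n}.$$
The last quantity is below $1/2$. Multiplying it by $a_s$ gives the second bound. ∎

### 4.2 Property 3: Continuity

**Definition 6.** A measure has *continuity* if it is a continuous function on $\mathcal D_n$.

**Property 3′: Stability.** Continuity is required for each $n$ separately. It therefore allows a large number of near-copies of one object to inflate the score. The following bound excludes this, since it does not depend on $n$.

**Theorem 2.** If $d'\le d+\eta J$ with $\eta\ge0$, then $\mathrm{SD}(d')\le(1+2\eta)\,\mathrm{SD}(d)$. Hence,
$$|\log\mathrm{SD}(d')-\log\mathrm{SD}(d)|\le2\max_{i,j}|d'_{ij}-d_{ij}|$$
for all $d,d'\in\mathcal D_n$, and SD is valid.

*Proof.* We have $2^{-s}\varphi_0\le\varphi_s\le\varphi_0$, so Lemma 2(a) gives $\kappa_0\le\kappa_s\le2^s\kappa_0$. In particular, $\kappa_0\le\mathrm{SD}$. Next, $1+2^sd'_{ij}\le(1+2^s\eta)(1+2^sd_{ij})$, so Lemma 2(a) also gives $\kappa_s(d')\le(1+2^s\eta)\kappa_s(d)$. Summing over $s$,
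$$\mathrm{SD}(d')\le\mathrm{SD}(d)+\eta\,\kappa_0(d)\sum_sa_s4^s=\mathrm{SD}(d)+\tfrac74\eta\,\kappa_0(d)\le(1+2\eta)\,\mathrm{SD}(d).\qquad∎$$

### 4.3 Property 4: Effective Number

A score is easier to interpret when it counts objects. The next result is not needed for validity, but it fixes the meaning of the scale.

**Theorem 3.** Adding a duplicate does not change SD. If $d$ has $k$ classes, then $1\le\mathrm{SD}(d)\le k$, and $\mathrm{SD}(d)\to k$ when all distances between different classes tend to infinity. If the objects are split into nonempty sets $X$ and $Y$, then
$$\mathrm{SD}(d)\le\mathrm{SD}(d[X])+\mathrm{SD}(d[Y]),$$
with equality in the limit where the distances between $X$ and $Y$ tend to infinity.

*Proof.* Duplicates can be deleted by Lemma 2(b), which also gives the range $[1,k]$. The matrix $\varphi_s(d)$ dominates its block diagonal part for $X,Y$ and converges to it in the stated limit. By Lemma 2(a,d), the claims about $X$ and $Y$ hold for each $\kappa_s$. They pass to the series because $\kappa_s\le n$. The limit $k$ follows in the same way from $\kappa(I_k)=k$. ∎

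### 4.4 Property 5: Polynomial Complexity

Inputs are matrices of rational numbers written in binary. The values of SD need not be rational, so computing it means producing any requested number of digits.

**Theorem 4.** Given $d\in\mathcal D_n$ and $\varepsilon\in(0,1)$, one can compute $\mathrm{SD}(d)$ with additive error at most $\varepsilon$ in deterministic time polynomial in the input size and $\log(1/\varepsilon)$. The algorithm solves $\lceil\log_8(2n/\varepsilon)\rceil$ semidefinite programs of order $n$.

The proof is in Appendix C.1. Together with Theorem 2, this resolves the open problem.

Finite precision does not hide the strict inequalities. If all numerators and denominators have at most $L$ bits, the margins in Theorem 1 are at least $2^{-O(L+\log n)}$. So, with $O(L+\log n)$ digits, the computed values already rank every expansion and every enrichment correctly.

Two observations reduce the cost in practice. First, the inequalities $\kappa_0\le\kappa_s\le2^s\kappa_0$ give $\kappa_0\le\mathrm{SD}\le\frac76\kappa_0$, so a single program gives a close estimate. Second, suppose that $d_{ij}=\|y_i-y_j\|^2$ for some vectors $y_i$, as is the case for Euclidean, squared Euclidean and cosine distances. Then $\varphi_s(d_{ij})=\int_0^\infty e^{-r}e^{-r2^sd_{ij}}\,dr$ is a mixture of Gaussian kernels, so $\varphi_s(d)\succeq0$. By Lemma 2(c), each term is then a convex quadratic program in $n$ variables.

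**Property 5′: Quadratic Complexity.** With the triangle inequality, no optimization is needed.

**Theorem 5.** On the matrices in $\mathcal D_n$ that satisfy the triangle inequality, LD is valid. It can be computed exactly with $O(n^2)$ arithmetic operations and comparisons. On this domain, every algorithm that exactly computes a monotone measure must read all $\binom n2$ distances on some input.

The proof is in Appendix C.2. Its main step is that a new object at distance $\delta$ from the others can hasten merges of clusters by at most $\delta$, while it more than doubles the integrand on $[0,\delta)$.

**Property 5″: Exact Evaluation.** One may still ask whether *exact* values must be hard to obtain on all of $\mathcal D_n$. They need not be.

**Theorem 6.**

(a) There is a valid measure on $\mathcal D_n$ that takes rational values on rational inputs and is computed exactly in deterministic polynomial time.

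(b) There are valid measures $\mathrm{RD}_c$ on $\mathcal D_n$, indexed by $c\in[0,1)$, that take rational values on rational inputs and are $n^3$-Lipschitz for the maximum norm. If $c$ is a uniformly random binary fraction with $n^2+r+2$ bits, then with probability at least $1-2^{-r}$ one algorithm computes $\mathrm{RD}_c$ exactly on all inputs in $\mathcal D_n$, in time polynomial in the input size and $r$.

The proof is in Appendix D.1. Part (a) is only of formal interest. It exploits the fact that Definition 6 imposes no modulus of continuity, which is one reason why we regard Theorem 2 as an essential part of the solution. Part (b) has no such defect, and its seed is drawn only once for each $n$.

### 4.5 Limits of Simple Measures

For a graph $G$ on the $n$ objects, let $\omega(G)$ and $\chi(G)$ be its clique number and chromatic number. Let $d^{G,\varepsilon}$ have distance 1 on the edges of $G$ and $\varepsilon$ on all other pairs of different objects.

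We use Proposition 6.1 of Mironov and Prokhorenkova (2025): a measure with uniqueness and continuity takes the same value on all collections of $n$ objects that have the same distinct objects, whatever their multiplicities. Hence, a valid measure has a well-defined value $v_k$ on collections with $k$ classes at mutual distance 1. By uniqueness, $v_1<\dots<v_n$.

**Theorem 7.** For every valid measure $V$ on $\mathcal D_n$, there is $\varepsilon\in(0,1)$ such that
$$f(G)=\max\{k:\ V(d^{G,\varepsilon})\ge v_k\}$$
satisfies $\omega(G)\le f(G)\le\chi(G)$ for all graphs $G$.

*Proof.* Fix a maximum clique of $G$. Replace the objects outside it, one at a time, by duplicates of a clique vertex. Each replaced object had no duplicate, so each step lowers $V$. We end with $\omega(G)$ classes at mutual distance 1. Thus $V(d^{G,\varepsilon})\ge v_{\omega(G)}$ for all $\varepsilon\in(0,1)$.

Next, let $H$ be the complete multipartite graph whose parts are the color classes of an optimal coloring of $G$. Monotonicity gives $V(d^{G,\varepsilon})\le V(d^{H,\varepsilon})$. Since $d^{H,0}\in\mathcal D_n$, continuity gives $V(d^{H,\varepsilon})\to v_{\chi(G)}$ as $\varepsilon\to0$. There are finitely many graphs, so one small $\varepsilon$ ensures $V(d^{G,\varepsilon})<v_{\chi(G)+1}$ for all $G$ with $\chi(G)<n$. ∎

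The classical efficiently computable function between $\omega$ and $\chi$ is the Lovász theta function of the complement. This explains why a relative of it appears in SD.

A *monotone real circuit* is a circuit whose gates are arbitrary nondecreasing real functions of at most two arguments. Sums, minima, maxima, thresholds and products of nonnegative numbers are all allowed.

**Corollary 1.** Let $V$ be a valid measure on $\mathcal D_n$.

(a) Every monotone real circuit computing $V$ from the distances has $2^{\Omega((n/\log n)^{1/3})}$ gates.

(b) If $n\ge6$, then $V$ is not row-based.

(c) If $n\ge3$, then $V$ is not submodular, where smaller sets are evaluated by padding them with duplicates.

The proof is in Appendix D.2. By part (a), a valid measure is increasing in the distances but cannot be assembled from polynomially many increasing operations.

## 5 Discussion and Conclusion

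The three axioms are compatible with polynomial running time on all inputs, so a practitioner can choose among valid measures by their other properties.

If the distances may violate the triangle inequality, or if robustness to near-copies matters, we recommend SD. It is stable independently of $n$ and reads as an effective number of objects. Its value depends on the unit of distance, which should be set to the scale at which objects begin to count as different. Its main drawback is cost, since semidefinite programs are slow for large $n$.

If the input is a metric and exact values are needed quickly, LD is the cheaper option. Its exponential weights make it very sensitive to fine structure, and this is inherent in the formula. Indeed, replace the base 2 by $b>0$ and repeat the first example of Section 3 with $m$ outer objects. Uniqueness then requires $b^{m+1}m^2>2b^mm(m-1)$, which fails for large $m$ when $b<2$.

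For large Euclidean datasets where moderate accuracy suffices, the estimator for GKD remains attractive. GKD is also submodular, which Corollary 1(c) shows to be impossible on the unrestricted domain.

Our analysis is theoretical, and we have not compared these measures on real data. Two questions remain. Is there a quadratic-time valid measure on all metrics that is as stable as SD? Can the random seed in Theorem 6(b) be removed?

## References

- D. Ban, Y. Roh, J. Shun, and V. Lakshman. Geometric kernel diversity: An axiomatic diversity measure in Euclidean space. arXiv:2610.19570, 2026.
- G. Carlsson and F. Mémoli. Characterization, stability and convergence of hierarchical clustering methods. *Journal of Machine Learning Research*, 11, 2010.
- M. Gösgens, A. Tikhonov, and L. Prokhorenkova. Systematic analysis of cluster similarity indices: How to validate validation measures. *ICML*, 2021.
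- M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- F. D. Johansson, A. Chattoraj, C. Bhattacharyya, and D. Dubhashi. Weighted theta functions and embeddings with applications to Max-Cut, clustering and summarization. *NIPS*, 2015.
- T. Leinster. The magnitude of metric spaces. *Documenta Mathematica*, 18, 2013.
- T. Leinster and M. W. Meckes. Maximizing diversity in biology and beyond. *Entropy*, 18, 2016.
- K. Limbeck, R. Andreeva, R. Sarkar, and B. Rieck. Metric space magnitude for evaluating the diversity of latent representations. *NeurIPS*, 2024.
- L. Lovász. On the Shannon capacity of a graph. *IEEE Transactions on Information Theory*, 25, 1979.
- M. Mironov and L. Prokhorenkova. Measuring diversity: Axioms and challenges. *ICML*, 2025. arXiv:2410.14556.
- P. Pudlák. Lower bounds for resolution and cutting plane proofs and monotone computations. *Journal of Symbolic Logic*, 62, 1997.
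- M. Saks and S. Zhou. $\mathrm{BP_HSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$. *Journal of Computer and System Sciences*, 58, 1999.
- A. Schrijver. A comparison of the Delsarte and Lovász bounds. *IEEE Transactions on Information Theory*, 25, 1979.
- É. Tardos. The gap between monotone and non-monotone circuit complexity is exponential. *Combinatorica*, 8, 1988.

## Appendix A. Further Related Work

Measuring a graph by the smallest cap that holds a family of unit vectors goes back to Lovász (1979). The variant with inequality constraints is due to Schrijver (1979), and Johansson et al. (2015) extended it to weighted graphs. We claim no novelty for the cap number or for Lemmas 1 and 2, and we include their proofs for completeness.

The quantity $\max_p1/(p^\top Zp)$ is the *maximum diversity* of Leinster and Meckes (2016), who show that it is NP-hard for general $Z$. The cap number is a semidefinite relaxation of it. In Lemma 3, $\mathbf 1^\top Z^{-1}\mathbf 1$ is the *magnitude* of $Z$, and the positivity of $Z^{-1}\mathbf 1$ for well-separated points is familiar from Leinster (2013). What we add is that the relaxation is monotone at every scale and becomes exact and strictly monotone at fine scales, so that a suitable mixture is valid, stable and tractable together.

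Aggregation over scales also appears in IntegralMaxClique, in GKD, and in the magnitude-based measures of Limbeck et al. (2024). The stability of single linkage is studied by Carlsson and Mémoli (2010).

Tardos (1988) rounded the theta function to obtain a monotone function that is easy to compute but has no small monotone circuits. Corollary 1(a) shows that every valid measure shares this circuit hardness. Rounding with a random offset, which we use in Theorem 6(b), is a known device (Saks and Zhou, 1999).

## Appendix B. The Cap Number

If $K$ is the Gram matrix of a placement, then $h^2=\min_pp^\top Kp$ over probability vectors $p$. The possible Gram matrices form the compact set $\{K\succeq0:\ K_{ii}=1,\ K\le Z\}$. So the minimum in Definition 2 is attained.

### B.1 Proof of Lemma 1

Take an optimal placement, and let $a$ be the point of its convex hull nearest to the origin. Then $\langle u_i,a\rangle\ge\|a\|^2=h^2$ for all $i$. The matrix $P_{ij}=\langle u_i-a,u_j-a\rangle$ is positive semidefinite and satisfies $P_{ij}\le Z_{ij}-h^2$. Hence, $\lambda=1/\kappa(Z)$ is feasible.

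Conversely, let $(P,\lambda)$ be feasible with $\lambda>0$. The diagonal entries of $P+\lambda J$ are at most 1. Raising them to 1 gives a matrix $K\succeq0$ with $K\le Z$, which is the Gram matrix of a placement. Since $p^\top Kp\ge\lambda$ for all probability vectors $p$, we get $1/\kappa(Z)\ge\lambda$. ∎

### B.2 Proof of Lemma 2

(a) If $(P,\lambda)$ is feasible for $Z$ in Lemma 1, then $(\beta P,\beta\lambda-\eta)$ is feasible for $Z'$.

(b) Deleting a vector from a placement shrinks the convex hull, so the height does not decrease. If rows $i$ and $j$ are equal, then a placement of the objects other than $j$ extends by $u_j=u_i$, with the same height.

(c) Every placement satisfies $h^2\le p^\top Kp\le p^\top Zp$ for all probability vectors $p$. For $w\ne0$, put $m=\mathbf 1^\top w$ and $p=w/m$. Then
$$\kappa(Z)\ge\frac{m^2}{w^\top Zw}\ge2m-w^\top Zw.$$
The case $w=0$ is trivial. If $Z\succeq0$, then $Z$ is itself the Gram matrix of a placement, so $1/\kappa(Z)=\min_pp^\top Zp$. If also $Zw=\mathbf 1$, then $w^\top Zw=m$, and the Cauchy–Schwarz inequality gives $1=(p^\top Zw)^2\le m\,p^\top Zp$. Hence, $\kappa(Z)\le m=2m-w^\top Zw$.

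(d) Write $k_1=\kappa(Z_1)$ and $k_2=\kappa(Z_2)$. Put optimal placements of the blocks in orthogonal subspaces. Every point of the joint convex hull then has squared norm at least $\alpha^2/k_1+(1-\alpha)^2/k_2\ge1/(k_1+k_2)$ for some $\alpha\in[0,1]$. So $\kappa(Z)\le k_1+k_2$.

Conversely, in any placement of $Z$, the convex hulls of the two blocks contain points $a,b$ with $\|a\|^2\le1/k_1$ and $\|b\|^2\le1/k_2$. We have $\langle a,b\rangle\le0$, so the point $(k_1a+k_2b)/(k_1+k_2)$ has squared norm at most $1/(k_1+k_2)$. ∎

## Appendix C. Checking Properties for Measures

### C.1 Proof of Theorem 4

We use the following consequence of the ellipsoid method (Grötschel et al., 1988, Chapters 3 and 4). Suppose that a convex body has a polynomial-time separation algorithm, and that we are given a rational ball inside it and a rational ball containing it. Then the maximum of a rational linear function over the body can be computed with error $\xi$ in time polynomial in the size of the data and $\log(1/\xi)$.

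Add the constraint $\lambda\ge-1$ to the program of Lemma 1, which does not change its value. As coordinates, use $\lambda$ and the entries of $P$ on and above the diagonal. The diagonal constraints give $0\le P_{ii}\le1-\lambda$, so $|\lambda|\le1$ and $|P_{ij}|\le2$. Thus, the feasible set lies in the ball of radius $2n+1$ about the origin.

The feasible set also contains the ball of radius $1/4$ about $(P,\lambda)=(I/2,-1/2)$. Within that ball, $P$ moves by less than $1/2$ in Frobenius norm, so it stays positive semidefinite. Each entry of $P+\lambda J$ moves by at most $1/2$, so it stays at most $Z_{ij}$. Separation amounts to checking linear inequalities and testing $P\succeq0$ by Gaussian elimination.

The optimum $1/\kappa(Z)$ is at least $1/n$. Computing it with error $\varepsilon/(4n^2)$ therefore gives $\kappa(Z)$ with error at most $\varepsilon/2$. Do this for $Z=\varphi_s(d)$ and all $s<N=\lceil\log_8(2n/\varepsilon)\rceil$. The weighted sum of the errors is at most $\varepsilon/2$, and the omitted terms contribute at most $n8^{-N}\le\varepsilon/2$. ∎

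### C.2 Proof of Theorem 5

Write $\psi_t(d)=2^{|\Pi_t(d)|}S_d(\Pi_t(d))$. Duplicates always lie in the same block and have equal rows, so deleting one does not change $\psi_t$.

**Refinement.** Let $\Pi$ be a partition of a set $X$, and let $\Pi'$ be a partition of $X'\supseteq X$. Suppose that each block of $\Pi'$ meets at most one block of $\Pi$, and that $d'\ge d$ on $X$. Then
$$|\Pi'|\ge|\Pi|\quad\text{and}\quad S_{d'}(\Pi')\ge S_d(\Pi).\tag{1}$$
The first inequality is immediate. For the second, choose a farthest pair of objects for each pair of blocks of $\Pi$. These objects lie in two different blocks of $\Pi'$, and those blocks determine the original pair. So different terms of $S_d(\Pi)$ are bounded by different terms of $S_{d'}(\Pi')$. In particular, $\psi_t(d)$ is nonincreasing in $t$.

**Monotonicity.** Let $d'$ be an expansion of $d$. Then $\Pi_t(d')$ refines $\Pi_t(d)$, so $\psi_t(d')\ge\psi_t(d)$ by (1). When $t$ is below all positive entries of both matrices, the two partitions are the partitions into classes of duplicates. If they coincide, then $S$ is the sum of the distances between classes, which is strictly larger for $d'$. Otherwise, $d'$ has more classes and a positive value of $S$. In both cases, $\psi_t(d')>\psi_t(d)$ on an interval.

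**Uniqueness.** Let $d'$ be an enrichment of $d$, and let $e$ be their common submatrix on the first $n-1$ objects. Then $\mathrm{LD}(d)=\mathrm{LD}(e)$. Let $z$ be a nearest neighbor of object $n$ in $d'$, at distance $\delta>0$.

For $t<\delta$, the partition $\Pi_t(d')$ is $\Pi_t(e)$ with the extra block $\{n\}$. Hence, $\psi_t(d')>2\psi_t(e)$.

For $t\ge\delta$, suppose that two of the first $n-1$ objects are joined in $d'$ by a path with steps of length at most $t$. Replace object $n$ on this path by $z$. By the triangle inequality, we get a path in $e$ with steps of length at most $t+\delta$. So each block of $\Pi_t(d')$ meets at most one block of $\Pi_{t+\delta}(e)$, and (1) gives $\psi_t(d')\ge\psi_{t+\delta}(e)$. Therefore,
$$\mathrm{LD}(d')>2\int_0^\delta\psi_t(e)\,dt+\int_{2\delta}^\infty\psi_t(e)\,dt\ge\mathrm{LD}(e),$$
where the last step uses that $\psi_t(e)$ is nonincreasing.

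**Continuity.** Let $d,d'$ have entries at most $\Delta$ that differ by at most $\eta$. Both integrands vanish for $t\ge\Delta$ and are at most $2^nn^2\Delta$. The partitions can differ only if $t$ lies between $d_{ij}$ and $d'_{ij}$ for some pair, and these $t$ have total length at most $n^2\eta$. For all other $t$, the integrands differ by at most $2^nn^2\eta$. So the integrals differ by at most $2^nn^2(n^2+1)\Delta\eta$.

**Complexity.** Find a minimum spanning tree by Prim's algorithm with $O(n^2)$ operations. Let $t_1\le\dots\le t_{n-1}$ be its edge lengths, and put $t_0=0$. The $j$ shortest tree edges define a partition with $n-j$ blocks, which equals $\Pi_t(d)$ for $t_j\le t<t_{j+1}$. If $S_j$ is the value of $S_d$ on this partition, then
$$\mathrm{LD}(d)=\sum_{j=0}^{n-2}(t_{j+1}-t_j)\,2^{n-j}S_j.$$
We maintain the table of largest distances between blocks. A merge replaces two rows, and the corresponding columns, by their entrywise maximum. So the table and $S_j$ are updated with $O(n)$ operations per merge.

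For the lower bound, consider the metric with all distances 1. Raising any one distance to 2 gives another metric, on which a monotone measure has a different value. So no distance can be left unread. ∎

## Appendix D. Additional Results

### D.1 Proof of Theorem 6

For an expansion or enrichment $d'$ of $d$, let $\mu$ be as in Theorem 1.

(a) Let $W_t(d)$ be the maximum of $\sum_{\{i,j\}\subseteq C}d_{ij}$ over the sets $C$ in which all pairwise distances exceed $t$. Put $\tau=2^{-2^n}$ and
$$V(d)=\frac1\tau\int_0^\tau W_t(d)\,dt.$$
This is a truncated variant of IntegralMaxClique.

For $t\ge0$, deleting a duplicate leaves $W_t$ unchanged, while adding an object or increasing distances cannot lower it. For $t<\mu$, the value $W_t(d)$ is the sum of the distances within a set $R$ of representatives. In $d'$, a larger value is attained by $R$ in Case A of Lemma 3 and by $R\cup\{x\}$ in Case B. This gives monotonicity and uniqueness. Continuity follows as in Appendix C.2, because the feasible sets for two nearby matrices differ only when $t$ lies between corresponding entries.

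Let $L$ be the length of the input. Every positive entry is at least $2^{-L}$. If $L\le2^n$, then $V(d)$ is simply the sum of the distances between representatives. If $L>2^n$, then enumerating all subsets takes time polynomial in $L$, and the integral is a sum over $O(n^2)$ intervals.

(b) Let $\beta=1/(4n)$, and let $T,T'$ be independent with density $(1+t)^{-2}$ on $(0,\infty)$. Define the random kernel
$$\varphi(x)=(1-\beta)\,\mathbb 1[x\le T]+\beta\,\mathbb 1[x\le T']$$
and the measure
$$\mathrm{RD}_c(d)=\beta\;\mathbf E\big\lfloor\kappa_\varphi(d)/\beta+c\big\rfloor.$$

By Lemma 3, the rounded value never decreases under an expansion or an enrichment. If $T<\mu$, then $\varphi$ resolves both matrices, and an enrichment raises the rounded value by at least 1. For an expansion, take $i,j$ from Lemma 3(i). On the event that $T<\mu$ and $d_{ij}\le T'<d'_{ij}$, the cap number grows by at least $\beta$, so the rounded value again grows by at least 1. Both events have positive probability, which proves uniqueness and monotonicity.

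If the entries of $d$ change by at most $\eta$, then $\varphi(d)$ changes with probability at most $n^2\eta$. The quantity being averaged, including the factor $\beta$, lies in $[1,n]$. So $\mathrm{RD}_c$ is $n^3$-Lipschitz.

The matrix $\varphi(d)$ is constant on each of $O(n^4)$ rectangles of values $(T,T')$. These rectangles have rational probabilities, since $\mathbf P(T<t)=t/(1+t)$. It remains to evaluate the floors.

The entries of $\varphi(d)$ lie in $\{0,\beta,1-\beta,1\}$, so at most $2^{n^2}$ matrices $Z$ occur over all inputs. Let $b=n^2+r+2$, and let $c$ be a random multiple of $2^{-b}$ in $[0,1)$. For each $Z$, at most three values of $c$ put $\kappa(Z)/\beta+c$ within $2^{-b}$ of an integer. With probability at least $1-3\cdot2^{n^2-b}\ge1-2^{-r}$, this happens for no $Z$. Each floor is then determined by computing $\kappa(Z)/\beta$ with error $2^{-b}$, which takes polynomial time by Appendix C.1. ∎

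### D.2 Proof of Corollary 1

(a) Pudlák (1997) proved the following. For $m=\lfloor\frac18(n/\log n)^{2/3}\rfloor$, consider a monotone real circuit on the edge indicators of $n$-vertex graphs that outputs 1 whenever $\omega(G)\ge m$ and 0 whenever $\chi(G)<m$. Every such circuit has $2^{\Omega((n/\log n)^{1/3})}$ gates.

Take a circuit for $V$, and let $\varepsilon$ be given by Theorem 7. Apply the increasing map $x\mapsto\varepsilon+(1-\varepsilon)x$ to each edge indicator, and apply the threshold $\mathbb 1[\,\cdot\ge v_m]$ to the output. The result is a circuit of the above kind with only $\binom n2+1$ additional gates.

(b) Let $G$ be a hexagon and let $H$ consist of two disjoint triangles, each with $n-6$ isolated vertices added. The matrices $d^{G,\varepsilon}$ and $d^{H,\varepsilon}$ have the same sorted rows. However, Theorem 7 gives $f(G)=2$ and $f(H)=3$, so $V$ distinguishes them.

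(c) Take objects $a,z,b$ with $d_{az}=d_{zb}=\varepsilon$ and $d_{ab}=1$. Submodularity would require
$$V(\{a,z,b\})+V(\{z\})\le V(\{a,z\})+V(\{z,b\}).$$
By uniqueness, the left side is at least $v_2+v_1$. By continuity, the right side tends to $2v_1$ as $\varepsilon\to0$. This contradicts $v_2>v_1$. ∎
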